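# Strong Structural Controllability of Temporal Networks Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies strong structural controllability of continuous-time linear networks whose graph switches over time. We prove that, if the switching schedule is prescribed, no algorithm can decide whether the network is controllable for all nonzero edge weights. This holds already for three snapshots and one leader, and regardless of whether self-loops are absent, nonzero or arbitrary. The number three is optimal: for two snapshots the problem is complete for the universal theory of the reals. If the controller may choose the schedule, the problem is again complete for this class, even for two modes. In that setting it reduces to a polynomial-time color change test when no diagonal entry is a fixed zero. The lower bounds rest on a construction that performs arithmetic using only the positions of nonzero entries.

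**Index Terms.** Strong structural controllability, temporal networks, switched systems, pattern matrices, undecidability.

## I. Introduction

In many networks one knows which nodes interact, but not how strongly. Structural control theory asks what this information implies about controllability. A network is weakly structurally controllable if some choice of edge weights makes it controllable [1], and strongly structurally controllable if every admissible choice does [2]. For a fixed graph, the strong property is characterized by color change rules [3]–[5] and can be verified in linear time [6]. An exact test also exists when the weights vary in time while the graph stays fixed [7].

Often, however, the graph itself changes. A standard model for this is the *temporal network* [8], [9], a switched system

$$
\dot x(t)=A_kx(t)+B_ku(t),\qquad t\in[t_{k-1},t_k),\quad k=1,\dots,N. \tag{1}
$$

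The $N$ modes, called *snapshots*, occur in an order and at times that the controller cannot influence. For given matrices, controllability of (1) is a rank condition [8]. The structural questions for this model were taken up in [9], and the weak property was analyzed further in [10]. To our knowledge, no necessary and sufficient condition for the strong property of (1) has been established. The next example shows a phenomenon that has no counterpart for a fixed graph.

**Example 1.** Consider three nodes without self-loops, with the input acting on node 1, and three snapshots of unit duration. The first and third snapshots contain only the edge $1\to2$. The second contains the edges $2\to3$ and $3\to2$, with weights $a$ and $b$. The first snapshot makes $\operatorname{span}\{e_1,e_2\}$ reachable. The second moves $e_2$ to a vector with third entry
$$
a\,\frac{\sinh\sqrt{ab}}{\sqrt{ab}},
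$$
and the third supplies $\operatorname{span}\{e_1,e_2\}$ again. Hence the network is uncontrollable exactly when $ab=-\pi^2k^2$ for a positive integer $k$.

In this example, loss of controllability selects an integer. We will show that a graph can also force any given polynomial relation between such integers. Our contributions are as follows.

1. We prove that strong structural controllability of (1) is undecidable for three snapshots and a single leader. No effectively checkable graph condition can therefore be both necessary and sufficient.
2. We show that the problem is decidable for two snapshots, and we determine its exact complexity.
3. We determine the complexity of the problem under arbitrary switching, and give an exact graph test for the case that no diagonal entry is a fixed zero.

We do not treat the weak property, discrete-time networks, or weights that are constrained by symmetry or by bounds.

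The paper is organized as follows. Section II collects preliminaries and Section III states the problem. The results are presented in Section IV and compared with earlier work in Section V. Section VI contains the proofs, and Section VII concludes.

## II. Preliminaries

The standard basis vectors are denoted by $e_i$. The *order* of a nonzero formal power series in $z$ is the smallest exponent with a nonzero coefficient. We write $P\propto Q$ if $P$ is a nonzero constant multiple of $Q$.

We use pattern matrices as in [5]. These have entries in $\{0,*,?\}$. The class $\mathcal P(\mathcal M)$ consists of the real matrices that are zero where $\mathcal M$ has a $0$ and nonzero where $\mathcal M$ has a $*$. Entries marked $?$ are unrestricted. The *graph* of a square pattern $\mathcal A$ has an edge $j\to i$ whenever $i\ne j$ and $\mathcal A_{ij}\neq0$. Self-loops are thus recorded by the diagonal and are not counted as edges. A pattern has *full row rank* if all matrices in its class do.

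**Lemma 2 ([5]).** *Let $\mathcal M$ be a pattern matrix with at least as many columns as rows. Color its rows white and repeat the following step: if a column has exactly one entry other than $0$ in the white rows, and this entry is $*$, color its row black. Then $\mathcal M$ has full row rank if and only if all rows become black.*

The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to deciding existential first-order sentences over the ordered field of reals. Their complements form the class $\forall\mathbb R$. Problems in $\forall\mathbb R$ are decidable, and $\forall\mathbb R$-hard problems are coNP-hard [11]. We need two known facts. The second is Matiyasevich's nine-unknowns form of the negative solution to Hilbert's tenth problem.

**Lemma 3.**

1. *Deciding whether a system of quadratic equations with integer coefficients has a real solution is $\exists\mathbb R$-complete* [11].
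2. *No algorithm decides whether a polynomial $D\in\mathbb Z[y_1,\dots,y_9]$ has a zero in positive integers* [12].

## III. Problem formulation

A *structured switched system* is a list of pattern pairs $(\mathcal A_k,\mathcal B_k)$, $k=1,\dots,N$, of sizes $n\times n$ and $n\times m$. A *realization* is a choice of $A_k\in\mathcal P(\mathcal A_k)$ and $B_k\in\mathcal P(\mathcal B_k)$, made independently for each $k$. Together with times $t_0<\dots<t_N$, the list forms a *structured temporal network*.

**Definition 4.** A structured temporal network is *strongly structurally controllable* if, for every realization, system (1) can be steered from any state at time $t_0$ to any state at time $t_N$.

A structured switched system is *strongly structurally controllable under arbitrary switching* if, for every realization, any state can be steered to any other by a suitable input and a suitable finite sequence of modes and durations.

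**Problem 5.** Given the patterns $(\mathcal A_k,\mathcal B_k)$, decide whether the properties in Definition 4 hold.

**Remark 6.** Changing the duration of snapshot $k$ has the same effect as multiplying $(A_k,B_k)$ by a positive number, and pattern classes are invariant under this operation. The first property in Definition 4 therefore does not depend on the switching times. Requiring it for one schedule is the same as requiring it for all schedules with the same order of snapshots. We use unit durations throughout.

Our lower bounds for temporal networks hold for a very restricted class. Let $\delta\in\{0,*,?\}$. A *single-leader network of type $\delta$* is a structured temporal network in which:

- all diagonal entries of all $\mathcal A_k$ equal $\delta$;
- all off-diagonal entries are $0$ or $*$;
- all $\mathcal B_k$ equal the same column, which has one $*$ and is otherwise $0$.

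The node that receives the input is the *leader*. Types $0$ and $*$ belong to the zero/nonzero setting of [2], [4]. Type $?$ is the setting of [3], where the nodes have arbitrary self-dynamics.

## IV. Main results

We first consider prescribed schedules, and then arbitrary switching.

**Theorem 7.** *Fix $\delta\in\{0,*,?\}$. From a polynomial $D\in\mathbb Z[y_1,\dots,y_9]$ one can compute a single-leader network of type $\delta$ with three snapshots such that:*

1. *the network is strongly structurally controllable if and only if $D$ has no zero in positive integers;*
2. *the first and third snapshots each consist of a directed path starting at the leader, together with isolated nodes;*
3. *the only cycles in the second snapshot are ten disjoint cycles of length two.*

This rules out algorithms, and it also rules out finite certificates of controllability.

**Corollary 8.** *For every $N\geq3$ and every $\delta$, strong structural controllability of single-leader networks of type $\delta$ with $N$ snapshots is undecidable. The strongly structurally controllable networks in this class do not even form a recursively enumerable set.*

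In particular, consider any condition of the form "there exists a finite object with an algorithmically checkable property", such as a forcing sequence or a family of temporal walks. If such a condition is sufficient for strong structural controllability of (1), then it is not necessary.

The next result shows that the third snapshot is needed for undecidability. For type $0$, so are the cycles.

**Theorem 9.** *Deciding strong structural controllability of temporal networks with two snapshots is $\forall\mathbb R$-complete. Hardness holds for single-leader networks of each type $\delta$. For general $N\ge 2$, the problem belongs to $\forall\mathbb R$ provided that $\mathcal A_2,\dots,\mathcal A_{N-1}$ have acyclic graphs and zero diagonals.*

Finally, we let the controller choose the schedule. Denote by $\mathcal A_k^{?}$ the pattern obtained from $\mathcal A_k$ by replacing every diagonal entry by $?$.

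**Theorem 10.**

1. *Suppose that no diagonal entry of any $\mathcal A_k$ is $0$. Then the system is strongly structurally controllable under arbitrary switching if and only if*
$$
\begin{bmatrix}\mathcal A_1^{?}&\cdots&\mathcal A_N^{?}&\mathcal B_1&\cdots&\mathcal B_N\end{bmatrix} \tag{2}
$$
*has full row rank. By Lemma 2, this can be checked in polynomial time.*

2. *For general patterns, deciding strong structural controllability under arbitrary switching is $\forall\mathbb R$-complete. Hardness holds for two modes with acyclic graphs, zero diagonals and no $?$ entries, where the second graph has one edge and each input acts on a single node, the same in both modes.*

**Example 11.** Give all nodes in Example 1 arbitrary self-loops. In (2), an input column colors row 1. The first column of $\mathcal A_1^{?}$ then colors row 2, and the second column of $\mathcal A_2^{?}$ colors row 3. The system is therefore strongly structurally controllable under arbitrary switching. Along the prescribed schedule it is not, because the uncontrollable realizations of Example 1 are still admissible.

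The results are summarized below.

| Setting | Complexity |
|---|---|
| One snapshot | polynomial time [5], [6] |
| Two snapshots | $\forall\mathbb R$-complete |
| Three or more snapshots | undecidable |
| Arbitrary switching, no fixed zero on a diagonal | polynomial time |
| Arbitrary switching, two or more general modes | $\forall\mathbb R$-complete |

## V. Discussion of existing results

### A. Exact tests

For $N=1$, the tests of [3] and [4] cover particular network classes, and the test of [5] covers all $\{0,*,?\}$ patterns. Part 1 of Theorem 10 extends the latter test, in the case without fixed zeros on the diagonal, to several modes. Its proof uses Lemma 2 and the idea from [5] of absorbing a diagonal matrix into the pattern.

The time-varying systems in [7] have a nonzero pattern that does not change. The paper [13] identifies edge additions and deletions, possibly time-varying, under which strong structural controllability is preserved. These results do not give an exact test when different snapshots have to control different parts of the state. Theorem 7 shows that there is no such test.

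### B. Switched systems and temporal networks

Controllability of a given switched system under arbitrary switching was characterized in [14], and its weak structural version was studied in [15]. Theorem 10 settles the strong version.

For model (1), conditions in terms of temporal walks were proposed in [9], and graph bounds on the generic dimension of the reachable subspace were derived in [10]. The influence of the durations for given weights was examined in [16].

Temporal networks have also been studied in discrete time, by means of time-layered graphs [17]. The letter [18] reports necessary and sufficient conditions, and a polynomial-time algorithm, for strong structural controllability of temporal networks. We understand it to concern that discrete-time setting, although we have not consulted its full text. By Corollary 8, no such algorithm can be exact for the continuous-time model (1).

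### C. Encodings of arithmetic

The closest undecidability result that we know is that of [19], where Hilbert's tenth problem is reduced to membership in a semigroup generated by matrix exponentials. Obtaining integers from the periodicity of the exponential is a known device, used there among other places. The instances in [19] consist of numerical matrices. Our instances contain no numbers, and distinct weights cannot be declared equal.

Expressing sums and products through linear dependencies goes back to von Staudt and underlies Mnëv's universality theorem [20]. We carry out a construction of this kind on the Taylor coefficients of an adjoint trajectory. We then show how to impose all the dependencies through one leader, in the presence of unknown self-loops.

## VI. Proofs

We pass from polynomial equations to *elementary systems*, from these to *circuits*, and from circuits to networks. In formulas, each occurrence of $*$ stands for its own nonzero real coefficient.

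### A. Auxiliary results

A *silent trajectory* of a realization of (1) is a continuous function $p:[t_0,t_N]\to\mathbb R^n$, not identically zero, such that
$$
\dot p=-A_k^Tp,\qquad B_k^Tp=0\qquad\text{on }(t_{k-1},t_k),\quad k=1,\dots,N.
$$
Since $p$ solves a linear differential equation, it is nonzero at every time.

**Lemma 12.** *A realization of (1) is uncontrollable if and only if it has a silent trajectory.*

*Proof.* The realization is controllable if and only if the subspace of states reachable from $x(t_0)=0$ is $\mathbb R^n$. For every continuous solution $p$ of the adjoint equations, and $x(t_0)=0$, we have
$$
p(t_N)^Tx(t_N)=\sum_k\int_{t_{k-1}}^{t_k}p(t)^TB_ku(t)\,dt .
$$
Thus $p(t_N)$ is orthogonal to the reachable subspace if and only if $B_k^Tp=0$ on the $k$th interval for all $k$. ∎

Let
$$
\Lambda=\{-\pi^2k^2/4\mid k=1,2,\dots\}.
$$
An *elementary system* has finitely many unknowns $\xi_1,\xi_2,\dots$, ranging over the **nonzero** reals, and finitely many constraints of the forms
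$$
\xi_i=1,\qquad \xi_i+\xi_j=\xi_k,\qquad \xi_i\xi_j=\xi_k,\qquad \xi_i\in\Lambda .
$$
The indices in a constraint need not be distinct.

**Lemma 13.**

1. *Solvability of elementary systems without $\Lambda$-constraints is $\exists\mathbb R$-hard.*
2. *From $D\in\mathbb Z[y_1,\dots,y_9]$ one can compute an elementary system with exactly ten $\Lambda$-constraints that is solvable if and only if $D$ has a zero in positive integers.*

*Proof.* An unknown $\eta$ is restricted to be positive by the constraint $\zeta\cdot\zeta=\eta$, with a new unknown $\zeta$.

Consider an integer polynomial equation in positive unknowns. Write it as $f=g$, where $f$ and $g$ have nonnegative integer coefficients and positive constant terms. Both sides can be computed from $1$ and the unknowns by additions and multiplications, with all intermediate values positive. Introduce an unknown for each intermediate value, and impose $f\cdot1=g$. This expresses the equation by elementary constraints. For bounded degree the size is polynomial, since coefficients can be built by repeated doubling.

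For part 1, replace each real unknown in Lemma 3.1 by a difference of two positive unknowns.

For part 2, take unknowns $\lambda_0,\dots,\lambda_9\in\Lambda$ and positive unknowns $\eta_0,\dots,\eta_9$, and impose
$$
\lambda_0+4=\eta_0,\qquad \lambda_i=\eta_i^2\lambda_0\quad(i=1,\dots,9),\qquad D(\eta_1,\dots,\eta_9)=0 .
$$
The only element of $\Lambda$ greater than $-4$ is $-\pi^2/4$, so the first equation says that $\lambda_0=-\pi^2/4$. The next nine equations can then be satisfied exactly when $\eta_1,\dots,\eta_9$ are positive integers. ∎

### B. Circuits

A *circuit* $\Gamma$ consists of:

- a finite set $V$ of nodes, with a *root* $\rho\in V$;
- for each $v\ne\rho$, a nonempty set $O(v)\subseteq V\setminus\{v\}$ of *operands*;
- a list of nonempty subsets of $V$, called *tests*;
- a set $Z\subseteq V$ of *terminal nodes*.

Every choice of nonzero real coefficients $g_{vw}$ determines unique formal power series through
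$$
P_\rho=1,\qquad P_v=z\sum_{w\in O(v)}g_{vw}P_w\quad(v\neq\rho). \tag{3}
$$
For $P=\sum_ka_kz^k$, put $\widehat P(t)=\sum_ka_kt^k/k!$. The functions $\widehat P_v$ are entire, because they solve a linear differential equation with constant coefficients.

A test $T$ is *passed* if $\sum_{w\in T}*\,P_w=0$ for some nonzero coefficients. The choice $(g_{vw})$ is a *solution* of $\Gamma$ if all tests are passed and $\widehat P_v(1)=0$ for all $v\in Z$.

We name nodes by their series. If $P$ is a node, then a chain of $k$ new nodes, each with one operand, ends in a nonzero multiple of $z^kP$. We may therefore use $z^kP$, and in particular $z^k$, as an operand or as a member of a test. The unknown multiple is absorbed by the coefficients.

We use four components:
$$
\begin{aligned}
X&=z(*1+*z)&&\propto\ z(1+xz),\\
H&=z(*1+*z^2)&&\propto\ z(1+hz^2),\\
Y&=z(*1+*z+*z^2)&&\propto\ z(1+y_1z+y_2z^2),\\
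S&=z(*1+*R),\quad R=z(*S),&&\quad S\propto\ z/(1-sz^2).
\end{aligned}
$$
As the coefficients vary, the parameters $x,h,y_1,y_2,s$ range independently over all nonzero reals. We call the last component an *oscillator*.

**Lemma 14.** *Each of the following tests is passed if and only if the stated equation holds.*

| | Test | Equation |
|---|---|---|
| (a) | $\{Y,\ X,\ z^3\}$ | $y_1=x$ |
| (b) | $\{Y,\ z,\ zX\}$ | $y_2=y_1x$ |
| (c) | $\{Y,\ H,\ z^2\}$ | $y_2=h$ |
| (d) | $\{Y,\ X,\ zX\}$ | $y_2=x(y_1-x)$ |
| (e) | $\{S,\ H,\ z^4S\}$ | $s=h$ |

*Moreover, $\widehat X(1)=0$ if and only if $x=-2$, and $\widehat S(1)=0$ if and only if $s\in4\Lambda$.*

*Proof.* Normalize each series to have lowest coefficient $1$. In each test, the first two members have order one and the third has higher order. So the test is passed if and only if the difference of the first two members is a nonzero multiple of the third. The five differences are
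$$
\begin{aligned}
&\text{(a), (d)}&&Y-X=(y_1-x)z^2+y_2z^3,\\
&\text{(b)}&&Y-z=y_1z^2+y_2z^3,\\
&\text{(c)}&&Y-H=y_1z^2+(y_2-h)z^3,\\
&\text{(e)}&&S-H=(s-h)z^3+s^2z^4S .
\end{aligned}
$$
Since $zX=z^2+xz^3$ and all parameters are nonzero, the equivalences follow. In (d), note that the equation implies $y_1\ne x$.

Finally, $\widehat X(t)=t+xt^2/2$ and $\widehat S(t)=\sinh(\sqrt s\,t)/\sqrt s$. The latter vanishes at $t=1$ exactly when $s=-\pi^2k^2$ for a positive integer $k$. ∎

**Lemma 15.** *From an elementary system one can compute, in polynomial time, a circuit that has a solution if and only if the system is solvable. The circuit has one oscillator for each $\Lambda$-constraint, and the oscillators contain its only cycles of operands.*

*If there are no $\Lambda$-constraints, then $Z=\emptyset$. In that case, for each $v\ne\rho$ there is a set $E_v\subseteq\{1,2,3\}$, independent of the coefficients, such that $P_v=\sum_{j\in E_v}*\,z^j$.*

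*Proof.* Take a component $X_i$, with parameter $x_i$, for each unknown $\xi_i$, and one further component $X_0$. We represent $\xi_i$ by $x_i/x_0$.

For a component $H$, let $\Pi(i,j;H)$ denote a new component $Y$ together with test (a) for $X_i$, test (b) for $X_j$, and test (c) for $H$. By Lemma 14, the parameters of $Y$ can be chosen to pass these tests if and only if $h=x_ix_j$. For each constraint we take a new component $H$ and add the following.

- For $\xi_i\xi_j=\xi_k$, add $\Pi(i,j;H)$ and $\Pi(k,0;H)$. These impose $x_ix_j=x_kx_0$.
- For $\xi_i=1$, add $\Pi(i,0;H)$ and $\Pi(0,0;H)$. These impose $x_i=x_0$.
- For $\xi_i+\xi_j=\xi_k$, add $\Pi(i,j;H)$ and another component $Y$, with test (a) for $X_k$, test (c) for $H$, and test (d) for $X_i$. These impose $x_ix_j=x_i(x_k-x_i)$, that is, $x_i+x_j=x_k$.
- For $\xi_i\in\Lambda$, add $\Pi(i,0;H)$, an oscillator $S$, and test (e). Put both $S$ and $X_0$ in $Z$. These impose $x_0=-2$ and $s=x_ix_0=4\xi_i\in4\Lambda$.

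A solution of the circuit thus gives a solution $\xi_i=x_i/x_0$ of the system. Conversely, given a solution of the system, put $x_0=-2$ and $x_i=-2\xi_i$. The values required of the other parameters are then nonzero, so they can be realized.

If there are no oscillators, every series other than the root is a nonzero multiple of $z$, $z^2$ or $z^3$, or of a series of the form $X$, $zX$, $H$ or $Y$. This proves the last statement. ∎

### C. From circuits to temporal networks

Let $\Gamma$ be a circuit with $\nu$ nodes. We first add nodes and tests whose purpose is to neutralize self-loops. The nodes of $V$ keep their operands. The new nodes are:

- a chain $q_1,\dots,q_{\nu+2}$, where $q_1$ has operand $\rho$ and $q_{j+1}$ has operand $q_j$; we write $q=q_{\nu+1}$ and $r=q_{\nu+2}$;
- for each $w\in V$, a node $w'$ with operand $w$, and a node $w''$ with operands $w$ and $q$;
- a node $\sigma$ with operand $q$.

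Call the enlarged set $V^+$ and let $\mu=|V^+|$. To the tests of $\Gamma$ we add
$$
\{\sigma,\rho,r\},\qquad \{w'',w',r\}\quad(w\in V),\qquad \{v\}\cup\{w'\mid w\in O(v)\}\quad(v\in V\setminus\{\rho\}). \tag{4}
$$
Denote the full list of tests by $T_1,\dots,T_\kappa$.

Next, add *collector* nodes $c_0,\dots,c_{(\kappa-1)\mu}$. Each $c_j$ except the last has $c_{j+1}$ as an operand. In addition, $c_{(i-1)\mu}$ has all nodes of $T_i$ as operands, for $i=1,\dots,\kappa$.

The network $\mathcal N(\Gamma)$ has all these nodes, leader $c_0$, diagonal entries $\delta$, and the following snapshots.

1. On $[-1,0)$: a directed path that starts at $c_0$ and visits all nodes except $\rho$ and $\sigma$.
2. On $[0,1)$: an edge from every node to each of its operands.
3. On $[1,2)$: a directed path that starts at $c_0$ and whose other nodes are exactly those of $Z$.

The construction takes polynomial time and creates no new cycles.

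**Lemma 16.** *For each $\delta$, the network $\mathcal N(\Gamma)$ has an uncontrollable realization if and only if $\Gamma$ has a solution.*

*Proof.* In each snapshot the adjoint equations read
$$
\dot p_v=d_vp_v+\sum_{v\to w}*\,p_w,
$$
where $d_v$ is the negative of the self-loop weight. The condition $B_k^Tp=0$ means $p_{c_0}=0$. For a solution in the second snapshot, put $P_v=\sum_kp_v^{(k)}(0^+)z^k$. Then $p_v=\widehat P_v$ on $[0,1]$, and
$$
(1-d_vz)P_v=p_v(0)+z\sum_{v\to w}*\,P_w. \tag{5}
$$

*The 'if' part.* Take a solution of $\Gamma$, and let all $d_v$ be zero. In the second snapshot, use the coefficients $g_{vw}$ on the edges inside $V$ and the coefficient $1$ on the other edges inside $V^+$. Let $p(0)=e_\rho+e_\sigma$. Then the series of $V$ are given by (3), and
$$
P_\sigma=P_\rho+P_r,\qquad P_{w''}=P_{w'}+P_r,\qquad P_v=\sum_{w\in O(v)}g_{vw}P_{w'} .
$$
So every test $T_i$ is passed. Put the coefficients that witness this on the edges from $c_{(i-1)\mu}$ to $T_i$, and use $1$ on the remaining edges. All collectors then vanish on $[0,1]$.

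Extend $p$ by the constant $p(0)$ on $[-1,0]$ and by the constant $p(1)$ on $[1,2]$. These vectors vanish on the paths of the first and third snapshots, respectively. The extension is therefore a silent trajectory, for any weights on those paths.

This covers $\delta=0$ and $\delta={?}$. For $\delta=*$, take $e^tp(t)$, which is silent when all $d_v$ equal $1$. In each case Lemma 12 applies.

*The 'only if' part.* Let $p$ be a silent trajectory. We allow the $d_v$ to be arbitrary reals, which covers all three types.

*Step 1: boundary values.* Suppose that $p_v$ vanishes throughout a snapshot in which $v\to w$ is the only edge leaving $v$. The adjoint equation for $v$ shows that $p_w$ vanishes throughout that snapshot as well. Applying this color change along the two paths gives
$$
p_v(0)=0\quad(v\ne\rho,\sigma),\qquad p_v(1)=0\quad(v\in Z). \tag{6}
$$
From now on we work in the second snapshot. Multiplying $p$ by $e^{-d_rt}$ subtracts $d_r$ from every $d_v$, and it preserves (6) and $p_{c_0}=0$. We may therefore assume that $d_r=0$.

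*Step 2: all tests are passed.* We use the following observation. Suppose that a set of $k$ nodes contains the operands of all its members. A linear combination of its series has the form $g^T(I-zM)^{-1}p_0$, where $M$ is $k\times k$. By the Cayley–Hamilton theorem, such a series is either zero or of order less than $k$. This applies to $V$ and to $V^+$.

Let $G_i=\sum_{w\in T_i}*\,P_w$ be the combination that enters equation (5) for $c_{(i-1)\mu}$. Solving (5) along the collectors yields
$$
0=P_{c_0}=\sum_{i=1}^{\kappa}z^{(i-1)\mu+1}U_iG_i,
$$
where each $U_i$ is a power series with nonzero constant term. Suppose that $i$ is the first index with $G_i\neq0$. Since $G_i$ has order less than $\mu$, the $i$th term has order at most $i\mu$. All later terms are divisible by $z^{i\mu+1}$, which is a contradiction. Hence $G_i=0$ for every $i$.

*Step 3: the root is active.* Suppose that $p_\rho(0)=0$. Since $\sigma$ is not an operand of any node in $V^+$, equations (5) and (6) give $P_v=0$ for all $v\in V^+\setminus\{\sigma\}$. The first test in (4) then gives $P_\sigma=0$. Thus $p(0)=0$, which is impossible.

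We scale $p$ so that $p_\rho(0)=1$. Then $P_\rho=1/(1-d_\rho z)$, the series $Q=P_q$ has order exactly $\nu+1$, and $P_r=*\,zQ$.

*Step 4: removing the self-loops.* We claim the following. Let $F$ be a nonzero series of order at most $\nu$, and suppose that
$$
\frac{\alpha F+\beta zQ}{1-bz}+\frac{\gamma F}{1-az}+\varepsilon zQ=0 \tag{7}
$$
with real constants, where $\beta,\gamma,\varepsilon\neq0$. Then $a=b=0$.

To prove the claim, rewrite (7) as
$$
F\left(\frac{\alpha}{1-bz}+\frac{\gamma}{1-az}\right)=-zQ\left(\frac{\beta}{1-bz}+\varepsilon\right).
$$
The right side is divisible by $z^{\nu+2}$, so the bracket on the left is divisible by $z^2$. This gives $\alpha=-\gamma$ and $\alpha b+\gamma a=0$, hence $a=b$. The left bracket is then zero, and so is the right bracket. Since $\beta\neq0$, we obtain $b=0$.

By (5), the test $\{\sigma,\rho,r\}$ is an identity of the form (7) with $F=1$, $b=d_\sigma$ and $a=d_\rho$. Hence $P_\rho=1$.

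Now let $w\in V$. If $P_w\neq0$, then $F=zP_w$ has order at most $\nu$ by the observation in Step 2. The test $\{w'',w',r\}$ has the form (7) with $b=d_{w''}$ and $a=d_{w'}$. Hence $d_{w'}=0$, and
$$
P_{w'}=*\,zP_w .
$$
If $P_w=0$, this last identity holds as well, because both sides vanish.

*Step 5: conclusion.* The remaining tests in (4) now give
$$
P_v=z\sum_{w\in O(v)}g_{vw}P_w\qquad(v\in V\setminus\{\rho\})
$$
with nonzero coefficients $g_{vw}$. So the series of $V$ satisfy (3). They pass the tests of $\Gamma$ by Step 2, and they satisfy the terminal conditions by (6). Thus $\Gamma$ has a solution. ∎

### D. Proof of Theorem 7 and Corollary 8

Given $D$, form the elementary system of Lemma 13.2, its circuit $\Gamma$ from Lemma 15, and the network $\mathcal N(\Gamma)$. By these two lemmas and Lemma 16, the network has an uncontrollable realization if and only if $D$ has a zero in positive integers. The first and third snapshots have the stated form by construction. The cycles in the second snapshot are those of the ten oscillators. This proves Theorem 7.

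For $N>3$, append snapshots without edges. A silent trajectory extends through these, since its leader component remains zero. Conversely, a silent trajectory of the longer network restricts to one of the shorter network. Undecidability now follows from Lemma 3.2.

The polynomials with a zero in positive integers form a recursively enumerable set. This set is undecidable, so its complement is not recursively enumerable. Theorem 7 transfers this property to the set of strongly structurally controllable networks. ∎

### E. Proof of Theorem 9

We first prove membership in $\forall\mathbb R$. By the Cayley–Hamilton theorem, a solution of $\dot p=-A_k^Tp$ satisfies $B_k^Tp=0$ on an interval if and only if, at any one point of that interval,
$$
B_k^T(A_k^T)^jp=0,\qquad j=0,\dots,n-1. \tag{8}
$$
Hence a silent trajectory exists if and only if there are vectors $p^1,\dots,p^{N-1}$, its values at the switching times, such that:

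- $p^1\ne0$;
- each $p^k$ satisfies (8) for the modes $k$ and $k+1$;
- $p^k=e^{-A_k^T}p^{k-1}$ for $2\le k\le N-1$.

For $N=2$ no exponential occurs. Under the stated assumption for general $N$, the matrices in the exponentials are nilpotent, so each exponential is a sum of at most $n$ terms. Introduce auxiliary vectors for the successive matrix-vector products, and treat the entries of the realization as unknowns. The existence of an uncontrollable realization then becomes an existential sentence of polynomial size.

For hardness, take an elementary system without $\Lambda$-constraints. Its circuit $\Gamma$ has $Z=\emptyset$, so the third snapshot of $\mathcal N(\Gamma)$ has no edges. As in Section VI-D, this snapshot can be deleted without affecting the existence of a silent trajectory. The result follows from Lemmas 13.1, 15 and 16. ∎

### F. Proof of Theorem 10

By [14], a realization is controllable under arbitrary switching if and only if the smallest subspace that contains the images of all $B_k$ and is invariant under all $A_k$ equals $\mathbb R^n$. Equivalently, it is uncontrollable if and only if there is a subspace $\mathcal W\ne\{0\}$ with
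$$
A_k^T\mathcal W\subseteq\mathcal W,\qquad B_k^T\mathcal W=\{0\},\qquad k=1,\dots,N. \tag{9}
$$

*Part 1.* Suppose that (2) does not have full row rank. Then there are $p\ne0$, $\tilde A_k\in\mathcal P(\mathcal A_k^{?})$ and $B_k\in\mathcal P(\mathcal B_k)$ with $\tilde A_k^Tp=0$ and $B_k^Tp=0$ for all $k$. Choose $\lambda\in\mathbb R$ such that all matrices $A_k=\tilde A_k+\lambda I$ have only nonzero diagonal entries. Then $A_k\in\mathcal P(\mathcal A_k)$, and the span of $p$ satisfies (9).

Conversely, let $\mathcal W$ satisfy (9) for some realization. Choose $p\in\mathcal W$ whose support contains the supports of all vectors in $\mathcal W$. This is possible because $\mathcal W$ is not a finite union of proper subspaces. Since $A_k^Tp\in\mathcal W$, there is a diagonal matrix $\Delta_k$ with $A_k^Tp=\Delta_kp$. Thus $p^T$ annihilates $B_k$ and $A_k-\Delta_k\in\mathcal P(\mathcal A_k^{?})$ for every $k$. So (2) does not have full row rank.

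*Part 2.* Condition (9) holds for some $\mathcal W\ne\{0\}$ if and only if there are $n\times n$ matrices $K\ne0$ and $L_1,\dots,L_N$ with $A_k^TK=KL_k$ and $B_k^TK=0$ for all $k$. This gives membership in $\forall\mathbb R$.

For hardness, let $\Gamma$ be the circuit of an elementary system without $\Lambda$-constraints, and let $E_v$ be the sets from Lemma 15. Extend $\Gamma$ as follows.

- Put $b_0=\rho$, and add nodes $b_1,\dots,b_4$, where $b_j$ has operand $b_{j-1}$.
- For each $v\in V\setminus\{\rho\}$, add the test $T_v=\{v\}\cup\{b_j\mid j\in E_v\}$.
- For each test $T$, old or new, add a node $\ell_T$ whose operands are the members of $T$.

The new tests are passed for every choice of coefficients, because $P_{b_j}\propto z^j$.

The first mode has an edge from every node to each of its operands. The second mode has only the edge $\rho\to b_4$. All diagonal entries are zero, and in both modes each $\ell_T$ receives its own input.

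For a realization, write $M_k=A_k^T$. Then $M_1$ is nilpotent and $M_2p=*\,p_{b_4}e_\rho$. The entries of $(I-zM_1)^{-1}e_\rho$ are the series (3) of the extended circuit, and the entry at $\ell_T$ is $z\sum_{w\in T}*\,P_w$.

Suppose that $\Gamma$ has a solution. Then the weights can be chosen so that the series of all $\ell_T$ vanish. The span of the vectors $M_1^je_\rho$, $j\geq0$, is invariant under $M_1$. It is also invariant under $M_2$, because it contains $e_\rho$. It therefore satisfies (9).

Conversely, let $\mathcal W\ne\{0\}$ satisfy (9). Since $M_1$ is nilpotent, there is a nonzero $p\in\mathcal W$ with $M_1p=0$. The rows $b_1,\dots,b_4$ of this equation give $p_{b_0}=\dots=p_{b_3}=0$. The row $\ell_{T_v}$ then gives $p_v=0$ for each $v\in V\setminus\{\rho\}$. The entries of $p$ at the nodes $\ell_T$ vanish by (9). Hence $p$ is a nonzero multiple of $e_{b_4}$.

Applying $M_2$ shows that $e_\rho\in\mathcal W$. Consequently, all vectors $M_1^je_\rho$ lie in $\mathcal W$ and vanish at every $\ell_T$. All tests are thus passed, and $\Gamma$ has a solution. Hardness follows from Lemmas 13.1 and 15. ∎

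## VII. Conclusions

We have determined the complexity of strong structural controllability for continuous-time switched networks. Under a prescribed schedule, the problem passes from polynomial time to $\forall\mathbb R$-completeness and then to undecidability as the number of snapshots goes from one to two to three. One leader suffices for both lower bounds, under each of the three conventions for self-loops. Under arbitrary switching the problem is $\forall\mathbb R$-complete in general, and it has an exact color change test when no diagonal entry is a fixed zero.

The undecidability proof uses directed edges, weights of both signs, and arbitrarily fast oscillations. It does not cover networks whose weights are symmetric or nonnegative, or networks with bounded weights and durations. Whether exact tests exist for these classes remains open.

## References

[1] C.-T. Lin, "Structural controllability," *IEEE Trans. Autom. Control*, vol. 19, pp. 201–208, 1974.

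[2] H. Mayeda and T. Yamada, "Strong structural controllability," *SIAM J. Control Optim.*, vol. 17, pp. 123–138, 1979.

[3] N. Monshizadeh, S. Zhang, and M. K. Camlibel, "Zero forcing sets and controllability of dynamical systems defined on graphs," *IEEE Trans. Autom. Control*, vol. 59, pp. 2562–2567, 2014.

[4] M. Trefois and J.-C. Delvenne, "Zero forcing number, constrained matchings and strong structural controllability," *Linear Algebra Appl.*, vol. 484, pp. 199–218, 2015.

[5] J. Jia, H. J. van Waarde, H. L. Trentelman, and M. K. Camlibel, "A unifying framework for strong structural controllability," *IEEE Trans. Autom. Control*, vol. 66, pp. 391–398, 2021. arXiv:1903.03353.

[6] A. Weber, G. Reissig, and F. Svaricek, "A linear time algorithm to verify strong structural controllability," in *Proc. IEEE Conf. Decision and Control*, 2014. arXiv:1412.6792.

[7] G. Reissig, C. Hartung, and F. Svaricek, "Strong structural controllability and observability of linear time-varying systems," *IEEE Trans. Autom. Control*, vol. 59, pp. 3087–3092, 2014.

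[8] A. Li, S. P. Cornelius, Y.-Y. Liu, L. Wang, and A.-L. Barabási, "The fundamental advantages of temporal networks," *Science*, vol. 358, pp. 1042–1046, 2017.

[9] B. Hou, X. Li, and G. Chen, "Structural controllability of temporally switching networks," *IEEE Trans. Circuits Syst. I*, vol. 63, pp. 1771–1781, 2016.

[10] Y. Zhang, Y. Xia, and L. Wang, "On the reachability and controllability of temporal continuous-time linear networks: A generic analysis," *Automatica*, vol. 167, 111741, 2024.

[11] M. Schaefer and D. Štefankovič, "Fixed points, Nash equilibria, and the existential theory of the reals," *Theory Comput. Syst.*, vol. 60, pp. 172–193, 2017.

[12] J. P. Jones, "Universal Diophantine equation," *J. Symbolic Logic*, vol. 47, pp. 549–571, 1982.

[13] S. S. Mousavi, M. Haeri, and M. Mesbahi, "Strong structural controllability of networks under time-invariant and time-varying topological perturbations," *IEEE Trans. Autom. Control*, vol. 66, pp. 1375–1382, 2021.

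[14] Z. Sun, S. S. Ge, and T. H. Lee, "Controllability and reachability criteria for switched linear systems," *Automatica*, vol. 38, pp. 775–786, 2002.

[15] X. Liu, H. Lin, and B. M. Chen, "Structural controllability of switched linear systems," *Automatica*, vol. 49, pp. 3531–3537, 2013.

[16] B. Hou, "Time parameters shape the controllability of temporally switching networks," *IEEE Trans. Autom. Control*, vol. 68, pp. 2064–2078, 2023.

[17] M. Pósfai and P. Hövel, "Structural controllability of temporal networks," *New J. Phys.*, vol. 16, 123055, 2014.

[18] M. V. Srighakollapu, R. K. Kalaimani, and R. Pasumarthy, "On strong structural controllability of temporal networks," *IEEE Control Syst. Lett.*, vol. 6, pp. 1861–1866, 2022.

[19] J. Ouaknine, A. Pouly, J. Sousa-Pinto, and J. Worrell, "On the decidability of membership in matrix-exponential semigroups," *J. ACM*, vol. 66, 2019. arXiv:1601.05002.

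[20] N. E. Mnëv, "The universality theorems on the classification problem of configuration varieties and convex polytopes varieties," in *Topology and Geometry: Rohlin Seminar*, Lecture Notes in Math., vol. 1346, Springer, 1988, pp. 527–543.
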